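# A short proof of Matz's bound for Arthur's global coefficients on GL(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matz bounded the unipotent coefficients in Arthur's trace formula for $\mathrm{GL}_n$, uniformly in the number field and in the set of places. We give a short proof. The dependence on the places comes from one moment inequality. The dependence on the field comes from comparing a Riemann sum with an integral. A separate final section sharpens the argument and proves the normalised bound that Matz conjectured.

## 1. Introduction

Let $F$ be a number field of degree $d$ and absolute discriminant $D$, and let $G=\mathrm{GL}_n$. Let $S$ be a finite set of places containing the archimedean ones, and $S_f$ the set of its finite places. Arthur [A85] attaches a coefficient $a^M(\mathcal V,S)$ to each unipotent class $\mathcal V$ of a Levi subgroup $M$ containing the diagonal torus. Write $\eta(M)$ for the semisimple rank of $M$, and put
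$$\Sigma_\eta(S)=\sum_{\substack{s_v\ge 0\ (v\in S_f)\\ \sum s_v\le\eta}}\ \prod_{v\in S_f}\left|\frac{\zeta_{F,v}^{(s_v)}(1)}{\zeta_{F,v}(1)}\right|.$$

**Theorem 1** (Matz [M, Theorem 1.1]). *There are constants $C,\kappa$, depending only on $n$ and $d$, such that for all $F,S,M,\mathcal V$,*
$$|a^M(\mathcal V,S)|\le C\,D^{\kappa}\,\Sigma_{\eta(M)}(S).$$

**Previous work.** To my knowledge, Matz's is the only existing proof; it is still the reference used in [Be]. For the dependence on $F$, she makes reduction theory effective, using Hermite constants, class numbers and explicit fundamental domains. She then quantifies Arthur's condition "$T$ sufficiently regular", reworks his estimates for two truncated distributions, and extrapolates to $T=0$. For the dependence on $S$, she uses Arthur's splitting formula, $p$-adic sublevel set estimates, and an inequality for derivatives of local zeta factors.

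Every $\mathcal V$ is induced from the trivial class of a Levi subgroup $R\subset M$. Chaudouard [C1, C2] gave formulas for the coefficients when the block sizes of $R$ are all distinct or all equal. In [C3] he expressed the contribution of any class, for suitable test functions, as a limit involving zeta integrals and Eisenstein series.

**What is new.** Sections 3–5 prove Theorem 1 in full, by means of three observations.

1. $\Sigma_\eta(S)$ is comparable to the $\eta$-th moment of a single random variable. All of $S$ can therefore be treated at once.
2. Take a test function of small support, and truncate at $T=0$. On each Harder–Narasimhan stratum, all terms of Arthur's kernel are then Riemann sums for the same integral.
3. These terms cancel in pairs, up to the error of a Riemann sum.

None of the steps of Matz's proof listed above is needed, and no result of [M] is used. Beyond Arthur's construction of the coefficients, we use the Harder–Narasimhan filtration, Minkowski's second theorem, and the classical volume estimate (1).

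Section 6 is not needed for Theorem 1. It proves the following stronger statement, where $\nu(R)$ is the number of positive roots of $R$.

**Theorem 2.** *For all $F,S,M,\mathcal V$ and every $\varepsilon>0$,*
$$|a^M(\mathcal V,S)|\ll_{n,d}D^{\nu(R)/2}(\log 3D)^{dn}\,\Sigma_{\eta(M)}(S),\qquad
\left|\frac{a^M(\mathcal V,S)}{a^R(1,S)}\right|\ll_{n,d,\varepsilon}D^\varepsilon\,\Sigma_{\eta(M)}(S).$$

The second bound is the second inequality of [M, Conjecture 1.3].

**Borrowed ideas.** The final induction, which solves Arthur's expansion for one coefficient, follows Matz. The use of the Harder–Narasimhan filtration in the trace formula goes back to Lafforgue [L]. Chaudouard [C3] uses it over number fields, together with test functions of small support. Estimating the kernel one simple root at a time occurs in [C2].

## 2. Definitions

Implied constants depend only on $n$ and $d$. There are finitely many signatures of degree $d$, so we fix one and regard $F_\infty$ as independent of $F$. Put $\lambda=\log 3D$.

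**Measures.** Give each $\mathcal O_v$ volume 1, and give $F_\infty$ its standard measure times $D^{-1/2}$. Then $\operatorname{vol}(\mathbb A/F)=1$. Give $\mathbb A^\times$ Tate's measure, for which $\operatorname{vol}(\widehat{\mathcal O}^\times)=D^{-1/2}$. Give the standard maximal compact subgroup $\mathbf K$ volume 1. The Iwasawa decomposition then fixes the measures on $G(\mathbb A)$ and its Levi subgroups, and on $G(\mathbb A)^1=\ker|\det|$.

These are Matz's global measures. Locally, she spreads the additive factor $D^{-1/2}$ over the ramified primes. This multiplies our coefficients by a power of her $\prod_{v\notin S}\operatorname{vol}(\mathcal O_v)$, and that factor is at most 1. So our upper bounds imply hers.

We have
$$V_k:=\operatorname{vol}\big(\mathrm{GL}_k(F)\backslash \mathrm{GL}_k(\mathbb A)^1\big)\asymp D^{k(k-1)/4}\operatorname*{res}_{s=1}\zeta_F(s)\ll D^{k(k-1)/4}\lambda^{d-1}.\tag{1}$$
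Indeed, the volume for the Tamagawa measure with convergence factors $\zeta_{F,v}(1)$ is the residue [W]. That measure gives a fixed archimedean ball times $\mathrm{GL}_k(\widehat{\mathcal O})$ volume $\asymp D^{-k^2/2}$, while ours gives it volume $\asymp D^{-k(k+1)/4}$. For the bound on the residue, see [Si].

**Test functions.** Define the *size* $\|X\|$ of an adelic matrix as follows. If $X$ is integral at all finite places, it is the largest of the usual operator norms of the $X_v$ with $v\mid\infty$. Otherwise it is $\infty$.

Let $\phi_\infty\ge0$ be a smooth function on $\mathfrak{gl}_n(F_\infty)$, invariant under $\mathbf K_\infty$-conjugation, with compact support in the open unit ball for this norm. It will be taken from a finite list independent of $F$ and $S$, so implied constants may depend on it. Put
$$\phi=\phi_\infty\otimes 1_{\mathfrak{gl}_n(\widehat{\mathcal O})},\qquad f=\phi_\infty(\,\cdot-1)\otimes 1_{G(\widehat{\mathcal O})}.$$
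Then $f\in C_c^\infty(G(\mathbb A))$, and $f(1+X)=\phi(X)$ for nilpotent $X$. Also $|\phi(X+Z)-\phi(X)|\ll\|Z\|$.

**The unipotent distribution.** For $g\in\mathrm{GL}_k(\mathbb A)$ put $\mu(g)=k^{-1}\log|\det g|$. Let $Q=M_QN_Q$ be a standard parabolic subgroup with block sizes $n_1,\dots,n_r$. If $x\in G(\mathbb A)^1$ lies in $N_Q(\mathbb A)\operatorname{diag}(m_1,\dots,m_r)\mathbf K$, put
$$\mu_a=\mu(m_a),\qquad \alpha_i=\mu_i-\mu_{i+1},\qquad \varpi_i=\sum_{a\le i}n_a\mu_a\qquad(1\le i<r),$$
$$H=(\mu_a)_a,\qquad |H|^2=\sum_a n_a\mu_a^2,\qquad \delta_Q(x)=\prod_{a<b}e^{n_an_b(\mu_a-\mu_b)}.$$
Let $\hat\tau_Q(x)$ be 1 if all $\varpi_i>0$, and 0 otherwise. Arthur's distribution is
$$J_{\rm unip}(f)=\int_{G(F)\backslash G(\mathbb A)^1}\sum_P\epsilon_P\sum_{\gamma\in P(F)\backslash G(F)}\hat\tau_P(\gamma x)K_P(\gamma x)\,dx.\tag{2}$$
Here $P$ runs over the standard parabolic subgroups, $\epsilon_P=(-1)^{n-1-\eta(M_P)}$, the sum over $\gamma$ is finite, and
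$$K_P(x)=\sum_{Y\in\mathfrak m_P(F)\text{ nilpotent}}\ \int_{\mathfrak n_P(\mathbb A)}\phi\big(x^{-1}(Y+Z)x\big)\,dZ.$$

Arthur defines $J_{\rm unip}$ by shifting $\hat\tau_P$ by a sufficiently regular $T$ and evaluating the resulting polynomial at $T=0$. This agrees with (2), by his proof of polynomiality [A81, §2]. That proof writes the integral at $T$ as a finite sum of convergent integrals at one regular point $T_1$, multiplied by factors $\int\Gamma'_Q(H,T-T_1)\,dH$. For *every* $T$, these factors have compactly supported integrands and are given by the same polynomials in $T$. See also [C2, §3].

**Weighted orbital integrals.** Let $\mathcal V$ be a unipotent class of a Levi subgroup $L$, induced from the trivial class of $R\subset L$. Let $\mathfrak u=\mathfrak u_{\mathcal V}$ be the nilradical of a parabolic subgroup of $G$ with Levi factor $R$. The nilpotent $G$-class that meets $\mathfrak u$ densely has dimension $2\dim\mathfrak u$. Arthur's construction ([A88, §§3–5]; see [LM, §5] for $\mathrm{GL}_n$) reads
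$$J_L(\mathcal V,f)=\int_{\mathfrak u(F_S)}\phi_S(X)\,w(X)\,dX,\tag{3}$$
where $\phi_S$ is the $S$-part of $\phi$. If $L=G$, then $w=1$. In general, $w$ is a polynomial of degree at most $n-1-\eta(L)$ in finitely many quantities
$$\sum_{v\in S}\log\|W_j(X_v)\|_v.$$
The $W_j$ are nonzero vectors of polynomials over $\mathbb Q$, and $\|\cdot\|_v$ is the maximum norm for finite $v$. Neither the $W_j$ nor the coefficients of $w$ depend on $F$ or $S$.

**The coefficients.** By [A85, Theorem 8.1], they are uniquely determined by the identity
$$J_{\rm unip}(f)=\sum_L\frac{|W^L|}{|W^G|}\sum_{\mathcal V}a^L(\mathcal V,S)\,J_L(\mathcal V,f),\tag{4}$$
valid for all test functions $f_S\otimes1_{\mathbf K^S}$, and by its analogues for Levi subgroups. Here $W^L$ is the Weyl group of $L$. On a product of general linear groups all these distributions are tensor products. Hence $a^M(\mathcal V,S)$ is the product of the coefficients of the blocks of $M$.

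## 3. The dependence on S

On the probability space $\Omega=\prod_{v\in S_f}\mathcal O_v$, put
$$\xi(x)=-\sum_{v\in S_f}\log|x_v|_v\ \ge0,\qquad B_r=\int_\Omega(1+\xi)^r.$$
The summands of $\xi$ are independent. If $q_v$ is the order of the residue field, their moments are
$$\int_{\mathcal O_v}(-\log|x|_v)^s\,dx=(1-q_v^{-1})\sum_{j\ge0}(j\log q_v)^sq_v^{-j}=\left|\frac{\zeta^{(s)}_{F,v}(1)}{\zeta_{F,v}(1)}\right|.$$
The multinomial theorem and Hölder's inequality give, respectively,
$$\Sigma_r(S)\le B_r\le r!\,\Sigma_r(S),\qquad B_rB_s\le B_{r+s}.\tag{5}$$

**Lemma 3.** *If $0\neq p\in\mathbb Z[x_1,\dots,x_N]$ and $r\ge1$, then $\|\xi\circ p\|_{L^r(\Omega^N)}\ll_p B_r^{1/r}$.*

*Proof.* We use induction on $N$. If $N=0$, then $\xi(p)\le d\log|p|$.

Otherwise let $p$ have degree $k$ in $x_1$, with leading coefficient $p_0(x_2,\dots,x_N)$. Fix $x_2,\dots,x_N$ outside the null set on which a component of $p_0$ vanishes. Over an algebraic closure of $F_v$, write $p=p_0\prod_{j=1}^k(x_1-\theta_{j,v})$.

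Choose $c_{j,v}\in\mathcal O_v$ nearest to $\theta_{j,v}$. The ultrametric inequality gives $|x-c_{j,v}|_v\le|x-\theta_{j,v}|_v$ for all $x\in\mathcal O_v$. With $c_j=(c_{j,v})_v\in\Omega$, we get
$$0\le\xi(p)\le\xi(p_0)+\sum_{j=1}^k\xi(x_1-c_j).$$
By translation invariance, the $L^r$ norm in $x_1$ is at most $\xi(p_0)+kB_r^{1/r}$. Now apply the induction hypothesis to $p_0$. ∎

It follows that
$$|J_L(\mathcal V,f)|\ll D^{-\frac12\dim\mathfrak u_{\mathcal V}}\,B_{n-1-\eta(L)}.\tag{6}$$
To see this, clear the denominators of $W_j$, which changes the logarithms by $O(1)$. Let $p_j$ be a nonzero coordinate of $W_j$. For integral $X$ we have $0\le-\sum_{v\in S_f}\log\|W_j(X_v)\|_v\le\xi(p_j(X))$. So, with $r=n-1-\eta(L)$,
$$|w(X)|\ll\Big(1+\sum_{j}\sum_{v\mid\infty}\big|\log\|W_j(X_v)\|_v\big|\Big)^r\Big(1+\sum_j\xi(p_j(X))\Big)^r.$$
The first factor is a fixed locally integrable function. The second has integral $\ll B_r$ by Lemma 3. The power of $D$ in (6) comes from the measure on $F_\infty$.

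## 4. The dependence on F

### Semistability

An element $g\in\mathrm{GL}_k(\mathbb A)$ equips $F^k$ with the norms $\|g_v^{-1}\cdot\|_v$. These pass to subspaces, quotients and exterior powers. The *degree* of a subquotient with basis $e_1,\dots,e_j$ is $-\sum_v\log\|e_1\wedge\dots\wedge e_j\|_v$, where the norms are squared at complex places. Its *slope* is its degree divided by $j$. Degrees add in exact sequences, and $F^k$ has slope $\mu(g)$. Call $g$ *semistable* if no subspace has larger slope.

The Harder–Narasimhan theorem [St; G, §1] says that there is a unique flag whose successive quotients are semistable with strictly decreasing slopes. The first of these slopes is the largest slope of any subspace.

For $Q$ as in §2, let $\chi_Q(x)$ be 1 if all $m_a$ are semistable, and 0 otherwise. The parabolic subgroups containing $Q$ are the $P_I$ with $I\subset\{1,\dots,r-1\}$, where $P_I$ merges blocks $i$ and $i+1$ for each $i\in I$. Let $\tau_Q^{P_I}(x)$ be 1 if $\alpha_i>0$ for all $i\in I$, and 0 otherwise. Applying the theorem to each block of a standard $P$ gives
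$$\sum_{Q\subset P}\ \sum_{\gamma\in Q(F)\backslash P(F)}\chi_Q(\gamma x)\,\tau_Q^P(\gamma x)=1.\tag{7}$$
Inserting this in (2), we obtain
$$|J_{\rm unip}(f)|\le\sum_Q\int_{Q(F)\backslash G(\mathbb A)^1}\chi_Q\,|\Phi_Q|\,dx,\qquad \Phi_Q=\sum_{P\supset Q}\epsilon_P\,\tau_Q^P\,\hat\tau_P\,K_P.\tag{8}$$

**Lemma 4.** *Let $g\in\mathrm{GL}_k(\mathbb A)$ and $h\in\mathrm{GL}_l(\mathbb A)$ be semistable, with $k,l\le n$. Put $t=e^{(\mu(h)-\mu(g))/d}$ and $\Lambda=g^{-1}\mathrm{Mat}_{k\times l}(F)\,h\subset\mathrm{Mat}_{k\times l}(\mathbb A)$.*

*(i) Every nonzero element of $\Lambda$ has size at least $t$.*

*(ii) If $t\le1$, every coset of $\Lambda$ contains $\ll t^{-dkl}$ elements of size at most 2.*

*(iii) Every coset of $\Lambda$ contains an element of size $\ll D^{n^2}t$.*

*Proof.* Let $X=g^{-1}Yh\in\Lambda$ have finite size and rank $j>0$. Taking the $j$-th exterior power of $Y:F^l/\ker Y\to\operatorname{im}Y$ gives the usual slope inequality (cf. [Bo, §4.1])
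$$\deg(F^l/\ker Y)\le\deg(\operatorname{im}Y)+jd\log\|X\|.\tag{9}$$
By semistability, the left side is at least $j\mu(h)$, and $\deg(\operatorname{im}Y)\le j\mu(g)$. This proves (i).

Part (ii) follows from (i) by packing balls of radius $t/2$ in a real space of dimension $dkl$.

For (iii), every coset contains an integral element, since $F$ is dense in the finite adeles. The integral elements of $\Lambda$ form a lattice in $\mathrm{Mat}_{k\times l}(F_\infty)$ of Euclidean covolume
$$\asymp D^{kl/2}|\det g|^{-l}|\det h|^k=D^{kl/2}t^{dkl}.$$
Its successive minima are all at least $t$, by (i). By Minkowski's second theorem their product is $\ll$ the covolume. So the largest minimum, and hence the covering radius, is $\ll D^{kl/2}t$. ∎

### Arthur's kernels are Riemann sums

**Lemma 5.** *Suppose that $\chi_Q(x)=1$ and that $\alpha_i>0$ for all $i\in I$. Then $K_{P_I}(x)\ll\delta_Q(x)$, and for each $i\in I$,*
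$$|K_{P_I}(x)-K_{P_{I\setminus\{i\}}}(x)|\ll\delta_Q(x)\,D^{n^2}e^{-\alpha_i/d}.$$

*Proof.* By $\mathbf K$-invariance we may assume $x\in Q(\mathbb A)$. Write matrices in the blocks of $Q$, and put $t_{ab}=e^{(\mu_b-\mu_a)/d}$. Since $x$ is block upper triangular,
$$(x^{-1}Xx)_{ab}=m_a^{-1}X_{ab}\,m_b+\big(\text{terms linear in the }X_{a'b'}\text{ with }b'-a'<b-a\big).\tag{10}$$

*The kernel is a Riemann sum.* Suppose that $Y\in\mathfrak m_{P_I}(F)$ has a nonzero block $Y_{ab}$ with $a\ge b$. Choose one with $a-b$ maximal. For every $Z\in\mathfrak n_{P_I}(\mathbb A)$, the $(a,b)$ block of $x^{-1}(Y+Z)x$ is then $m_a^{-1}Y_{ab}m_b$. As $a$ and $b$ lie in the same block of $P_I$, we have $t_{ab}\ge1$. By Lemma 4(i) this block has size at least 1, so $Y$ contributes nothing to $K_{P_I}(x)$.

The remaining $Y$ lie in $\mathfrak n_Q$, and are automatically nilpotent. Therefore
$$K_{P_I}(x)=\int_{\Gamma_I}\phi(x^{-1}Xx)\,dX,\qquad \Gamma_I=\mathfrak n_Q(F)+\mathfrak n_{P_I}(\mathbb A),$$
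where we sum over the rational blocks and integrate over the adelic ones.

*Its mass.* We claim that
$$\operatorname{vol}\{X\in\Gamma_I:\|x^{-1}Xx\|\le2\}\ll\prod_{a<b}t_{ab}^{-dn_an_b}=\delta_Q(x).\tag{11}$$
Use (10), and treat the blocks in order of decreasing $b-a$. A rational block has $t_{ab}\le1$, so it contributes $\ll t_{ab}^{-dn_an_b}$ by Lemma 4(ii). An adelic block satisfies the same bound, by a change of variables. This proves (11), and with it the first assertion.

*Its error.* Let $I'=I\setminus\{i\}$. The group $\Gamma_{I'}/\Gamma_I$ is compact of volume 1, and
$$K_{P_{I'}}(x)-K_{P_I}(x)=\int_{\Gamma_{I'}/\Gamma_I}\int_{\Gamma_I}\Big(\phi\big(x^{-1}(X+Z)x\big)-\phi(x^{-1}Xx)\Big)\,dX\,dZ.$$
Each coset has a representative $Z$ with $\|x^{-1}Zx\|\le\rho$, where $\rho$ is a constant times $D^{n^2}e^{-\alpha_i/d}$.

To find it, start with a representative in $\mathfrak n_{P_{I'}}(\mathbb A)$, a space normalised by $x$. Using (10), adjust the blocks of $x^{-1}Zx$ in order of increasing $b-a$. Those in $\mathfrak n_{P_I}$ can be made zero. For the other blocks of $\mathfrak n_{P_{I'}}$, the indices $a\le i<b$ lie in one block of $P_I$, so $t_{ab}\le e^{-\alpha_i/d}$. These blocks are reduced by Lemma 4(iii).

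If $\rho\le1$, the integrand is $O(\rho)$ and is supported on the set in (11). This gives the second assertion. If $\rho>1$, the second assertion follows from the first, applied to $I$ and $I'$. ∎

### Cancellation in pairs

**Proposition 6.** *Put $c=1/(dn^2)$. If $\chi_Q(x)=1$, then $|\Phi_Q(x)|\ll\delta_Q(x)D^{n^2}e^{-c|H|}$. Consequently $|J_{\rm unip}(f)|\ll D^{2n^2}$.*

*Proof.* Call $I$ *admissible* if $\alpha_i>0$ for $i\in I$ and $\varpi_i>0$ for $i\notin I$. Then
$$\Phi_Q(x)=\sum_{I\text{ admissible}}(-1)^{r-1-|I|}K_{P_I}(x).$$
If $H=0$, the first bound of Lemma 5 suffices. Suppose that $H\ne0$ and that some $I$ is admissible.

Since $\sum n_a\mu_a=0$, summation by parts gives
$$\sum_i\alpha_i\varpi_i=|H|^2.$$
Choose $i$ with $\alpha_i\varpi_i\ge|H|^2/n$. Because an admissible set exists, one of $\alpha_i,\varpi_i$ is positive. Hence both are. As $\varpi_i\le n|H|$, we get $\alpha_i\ge|H|/n^2$.

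Adding or removing $i$ therefore preserves admissibility and reverses the sign. Applying Lemma 5 to each resulting pair proves the first claim.

By (8), the Iwasawa decomposition and (1),
$$|J_{\rm unip}(f)|\ll D^{n^2}\sum_QV_{n_1}\cdots V_{n_r}\int_{\sum n_a\mu_a=0}e^{-c|H|}\,dH\ll D^{2n^2}.\qquad∎$$

## 5. Proof of Theorem 1

By (5), it suffices to prove $|a^M(\mathcal V,S)|\ll D^{O(1)}B_{\eta(M)}$. We use induction on $n$. For $M\ne G$ the bound follows from the factorisation over blocks and (5). For $M=G$ we use a second, descending, induction on $\dim\mathcal V$.

Put $\mathfrak u=\mathfrak u_{\mathcal V}$. Let $\mathcal Z$ be the union of the Zariski closures of all nilpotent classes other than $\mathcal V-1$ of dimension at most $\dim\mathcal V$. It is a closed, conjugation-invariant cone that does not contain $\mathfrak u$.

Take a small real point of $\mathfrak u$ outside $\mathcal Z$, and average a bump function at that point over $\mathbf K_\infty$. This gives a function $\phi_\infty$ as in §2, independent of $F$ and $S$, that vanishes on $\mathcal Z(F_\infty)$. By (3),
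$$J_G(\mathcal V,f)\asymp D^{-\frac12\dim\mathfrak u},\tag{12}$$
and $J_G(\mathcal V',f)=0$ for every other class with $\dim\mathcal V'\le\dim\mathcal V$.

Now solve (4) for $a^G(\mathcal V,S)J_G(\mathcal V,f)$. Proposition 6 bounds $J_{\rm unip}(f)$. Every other nonzero term has $L\ne G$ or $\dim\mathcal V'>\dim\mathcal V$. By induction, (6) and (5), it is
$$\ll D^{O(1)}B_{\eta(L)}B_{n-1-\eta(L)}\le D^{O(1)}B_{n-1}.$$
Dividing by (12) completes the proof. The exponent $\kappa$ obtained depends only on $n$. ∎

## 6. Complement: proof of Theorem 2

Keep $\mathcal V$, $\mathfrak u$ and $f$ as in §5. We shall improve Proposition 6 to
$$|J_{\rm unip}(f)|\ll D^{\nu(G)/2-\dim\mathfrak u}\,\lambda^{dn}.\tag{13}$$

**Deduction of Theorem 2.** By construction, $\phi_\infty$ vanishes on every nilradical of dimension less than $\dim\mathfrak u$. Repeat the induction of §5 with the first bound of Theorem 2, using $\nu(R)=\nu(G)-\dim\mathfrak u$. By (6), each of the other nonzero terms of (4) is
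$$\ll D^{\nu(G)/2-\dim\mathfrak u'}\lambda^{dn}B_{n-1}\qquad\text{with }\dim\mathfrak u'\ge\dim\mathfrak u.$$
Using (13) and dividing by (12) gives the first bound.

Next, $a^R(1,S)=\operatorname{vol}(R(F)\backslash R(\mathbb A)^1)$ by [A85, Corollary 8.5]. Brauer's theorem [Br] gives $\operatorname{res}_{s=1}\zeta_F\gg_{\varepsilon}D^{-\varepsilon}$ for all fields of degree $d$, with an ineffective constant. So (1) gives $a^R(1,S)\gg_\varepsilon D^{\nu(R)/2-\varepsilon}$, and the second bound follows.

It remains to prove (13).

**Step 1: cutting off.** For a large constant $A$, Proposition 6 shows that the range $|H|>A\lambda$ contributes $O(D^{-n^2})$ to (8). By (7) and the positivity of $\phi$, the rest is at most
$$\sum_P\int_{P(F)\backslash\mathcal E_P}K_P(x)\,dx.$$
Here $\mathcal E_P$ is the set of $x\in G(\mathbb A)^1$ for which all subspaces of each $P$-block have slope at most $A\lambda$.

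**Step 2: unfolding.** Sort the nilpotent $Y\in\mathfrak m_P(F)$ by their flags $\ker Y\subset\ker Y^2\subset\cdots$ in each block. The $P$-term becomes a sum, over standard $Q\subset P$, of integrals
$$\int_{Q(F)\backslash\mathcal E_P}K^*(x)\,dx.\tag{14}$$
Here $P=P_I$, and $K^*$ is the part of $K_P$ in which $Y\in\mathfrak n_Q$ and $Y_{i,i+1}$ is injective for all $i\in I$. The integral vanishes unless $\dim\mathfrak n_Q\ge\dim\mathfrak u$.

Where $K^*(x)\ne0$, there are injections $m_i^{-1}Y_{i,i+1}m_{i+1}$ of size at most 1, for $i\in I$. Their products embed each $Q$-block in the first $Q$-block of its $P$-block. On $\mathcal E_P$, (9) therefore gives $\mu_a\le A\lambda$ for all $a$. Since $\sum n_a\mu_a=0$, we may bound (14) by the integral over the region $|n_a\mu_a|\le nA\lambda$.

**Step 3: averaging over $N_Q(F)\backslash N_Q(\mathbb A)$.** This turns the sums over all blocks other than the $Y_{i,i+1}$ into adelic integrals.

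Indeed, let $Y^0$ be the first superdiagonal of $Y$, and let $U$ lie on the $j$-th superdiagonal of $\mathfrak m_P$. Conjugation by $1+U$ fixes the first $j$ superdiagonals of $Y$. It translates the next one by $[Y^0,U]$, whose blocks are
$$Y_{a,a+1}U_{a+1,a+j+1}-U_{a,a+j}Y_{a+j,a+j+1}.$$
The map $U\mapsto[Y^0,U]$ is surjective: solve for $U_{a,a+j}$ with $a$ decreasing, using a left inverse of $Y_{a+j,a+j+1}$. Averaging over $U$, with $j$ decreasing, proves the claim.

Each integrated block contributes $\ll D^{-n_an_b/2}$ times its factor of $\delta_Q$. Put $T=nA\lambda+1$. Then (14) is
$$\ll D^{-\frac12\dim\mathfrak n_Q}\int_{\substack{M_Q(F)\backslash M_Q(\mathbb A)\\ |n_a\mu_a|\le T}}\ \prod_{i\in I}\Theta(m_i,m_{i+1})\,dm,\tag{15}$$
where, for $g\in\mathrm{GL}_k(\mathbb A)$ and $h\in\mathrm{GL}_l(\mathbb A)$,
$$\Theta(g,h)=D^{kl/2}\,\frac{|\det h|^k}{|\det g|^{l}}\ \#\{Y\in\mathrm{Mat}_{k\times l}(F)\text{ injective}:\|g^{-1}Yh\|\le1\}.$$
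We dropped the condition $|\det m|=1$ by using the invariance of the integrand under scalars.

**Step 4: integrating one block at a time.** If $|\log|\det h||\le T$, then
$$\int_{\substack{\mathrm{GL}_k(F)\backslash\mathrm{GL}_k(\mathbb A)\\ |\log|\det g||\le T}}\Theta(g,h)\,dg\ll D^{k(k-1)/4}\lambda^d.\tag{16}$$
To prove this, first note that for $s>l$,
$$Z_l(s):=\int_{y\in\mathrm{GL}_l(\mathbb A),\ \|y\|\le1}|\det y|^s\,dy\ll D^{-l(l+1)/4}\prod_{j=0}^{l-1}\zeta_F(s-j).$$
This follows from the Iwasawa decomposition, by integrating separately over the $l(l+1)/2$ entries of a triangular matrix.

The injective $Y$ form the single $\mathrm{GL}_k(F)$-orbit of $\binom{1_l}{0}$. Unfold the sum, and use the Iwasawa decomposition with diagonal blocks $g_1\in\mathrm{GL}_l(\mathbb A)$ and $g_2\in\mathrm{GL}_{k-l}(\mathbb A)$. With $y=g_1^{-1}h$, the determinant factors and the modulus combine to $|\det y|^k$.

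- If $l<k$, the integral equals $D^{kl/2}\cdot2T\,V_{k-l}\,Z_l(k)$.
- If $l=k$, then $|\det y|\ge e^{-2T}$, so the integral is at most $D^{k^2/2}e^2Z_k(k+1/T)$.

Both cases give (16), by (1) and $\zeta_F(s)\le\zeta(s)^d$.

Finally, integrate in (15) over $m_1,m_2,\dots,m_r$ in turn. Use (16) for $m_i$ with $i\in I$, and (1) for the others. The result is
$$\ll D^{(\nu(M_Q)-\dim\mathfrak n_Q)/2}\lambda^{dn}=D^{\nu(G)/2-\dim\mathfrak n_Q}\lambda^{dn}.$$
Since $\dim\mathfrak n_Q\ge\dim\mathfrak u$, this proves (13). ∎

**Remark.** The first inequality of [M, Conjecture 1.3] predicts the bound $D^\varepsilon\Sigma_{\eta(M)}(S)$ without the denominator $a^R(1,S)$. With the measures as defined there, this fails for the trivial class when $n\ge2$: the volume formula in [M, §2.4] omits the power of $D$ in (1). The first bound of Theorem 2 is the corrected statement.
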